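# Barely jammed, far from flat: an extensive gap between basin entropies at unjamming for disks in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quench selects each jammed packing with a probability proportional to the volume of its basin of attraction. Basin-volume measurements on 64 disks suggest that these probabilities become equal at unjamming, as Edwards hypothesised, so that the Gibbs-Shannon entropy $S_G$ meets the Boltzmann entropy $S_B$. We decide this question in the thermodynamic limit for $N$ identical disks, with the same pair potential and initial ensemble, confined to a single-file channel. We prove that $S_B-S_G\ge cN$, with $c>0$ uniform down to and including unjamming. The same holds in the isobaric ensemble at every pressure. For thin soft shells, $S_G/S_B$ at unjamming can be made arbitrarily small, and equiprobability fails even among packings that unjam at the same volume. The proofs control steepest descent at infinite time and assume no form for the distribution of basin volumes.

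## I. Introduction

Statistical mechanics is predictive at equilibrium because the weight of each state is known before any equation of motion is solved. Edwards and Oakeshott [1] conjectured that granular matter enjoys the same shortcut, with all jammed packings of a given volume carrying equal weight. For a quench, this is a statement about geometry. Steepest descent from a uniformly drawn configuration ends in packing $j$ with a probability $p_j$ proportional to its basin volume. The $\Omega$ packings are equiprobable exactly when the two entropies

$$S_G=-\sum_j p_j\ln p_j,\qquad S_B=\ln\Omega$$

coincide.

Both entropies can be estimated by sampling basin volumes [2,3]. The central physical result of this approach, obtained in Ref. [4] and developed by Casiulis and Martiniani [3], concerns 64 disks with hard cores and soft shells. The two entropies appear to meet at unjamming. Probabilities and pressures obey $p_j\sim P_j^{-N\lambda}$, with an exponent $\lambda$ that extrapolates to zero at the same density. A log-normal ansatz then gives [3]

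$$\frac{S_B-S_G}{N}\to\frac{\lambda^2\chi}{2},\qquad \chi=N\,\mathrm{Var}(\ln P).\tag{1}$$

Reference [3] leaves the isobaric ensemble as an open problem.

There is also evidence against flat measures. It comes from simulations of small packings [5], simulations far above jamming [6], the mean-field theory of adiabatically compressed glasses [7], and solvable spin chains [8]. To our knowledge, no rigorous result decides whether the steepest-descent basins of repulsive disks become equal at unjamming as $N\to\infty$. One must both count the minima and follow a many-body flow for an infinite time.

Both can be done in a narrow channel, a standard test bed for Edwards' theory. Bowles and Ashwin [9] enumerated its hard-disk packings and argued that equiprobability at fixed volume is well justified there. Ashwin, Yamchi and Bowles [10] related these packings to the equilibrium fluid, and simulated tapping showed departures from the Edwards predictions [11]. We use the same combinatorics, but treat soft disks under exact steepest descent. Our theorems concern the channel, and do not settle the case of bulk polydisperse disks.

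Section II describes the packings, the flow and the initial fluid. Section III establishes the entropy gap, and Sec. IV discusses what it suggests for the bulk. Supporting proofs are in the appendices. Throughout, $c$ and $C$ are positive constants that may change from line to line.

## II. Basins in a channel

### A. Hard cores, soft shells and two walls

Take an even number $N$ of disks with cores of diameter $1$ and shells of diameter $\sigma>1$. Their centers obey $|y_i|<h$ and $x_{i+N}=x_i+L$. Bond $i$ joins disks $i$ and $i+1$. It has spacing $a_i=x_{i+1}-x_i$, tilt $\delta_i=y_i-y_{i+1}$ and length $r_i$. The cores impose $a_i>\alpha(\delta_i)$, where $\alpha(\delta)=\sqrt{1-\delta^2}$. We write

$$w=2h,\qquad a_*=\alpha(w),\qquad \Delta=1-a_*,\qquad \ell=L/N.$$

We assume $2a_*\ge\sigma$, so that disks cannot pass each other and only consecutive disks interact. We fix their order and identify configurations related by a translation.

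The energy is $U=\sum_i u(r_i)+\sum_i W(y_i)$, with semialgebraic potentials that satisfy two conditions.

- The pair potential $u$ diverges as $r\to1$, vanishes for $r\ge\sigma$, and has a locally Lipschitz derivative. On $(1,\sigma)$ it is $C^2$, and the force $f=-u'$ obeys $0<f\le(\sigma-1)u''$.
- The wall potential $W$ is even and $C^2$, vanishes on $[-b,b]$, and diverges at $h$. Its layer is thin, $\zeta=h-b\le b\,a_*^3/(9\sigma)$, and $0<W'\le\zeta W''$ on $(b,h)$.

The hard-WCA potential of Ref. [4], $u=[(\sigma^2-1)^6/(r^2-1)^6-1]^2$ for $r<\sigma$, qualifies because $u''/f\ge12/(r-1)$. So does the wall $W=(|y|-b)_+^3/(h-|y|)$.

In the **isochoric** ensemble, we draw a uniform configuration of the hard cores at length $L$ and follow the steepest descent of $U$.

In the **isobaric** ensemble, we draw a uniform configuration with length in $[N\ell,N\ell+1]$. We then follow the steepest descent of $U+PL$, with $P>0$, in the positions and $L$. The period acts as a piston on bond $N$.

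A packing is a local minimum with nonzero forces. We call $q_N$ the probability of ending in one. As in Ref. [4], the $p_j$ are conditioned on this event.

### B. Packings that can be counted

Label each disk of a packing by the wall that it touches. A *defect* is a bond between equal labels. A label sequence is *admissible* if no two defects are adjacent. Let $n$ be the number of defects, and set

$$a_s=\sqrt{\sigma^2-4b^2},\qquad \rho_-=\frac{\ell-a_s}{\sigma-a_s},\qquad \rho_+=\frac{\ell-a_*}{\Delta}.$$

**Proposition 1.** *In a packing, every disk touches a wall and the label sequence is admissible. In the isobaric ensemble, each admissible sequence gives exactly one packing. In the isochoric ensemble, it gives one if $\rho_-<n/N<\rho_+$ and none otherwise. Almost every initial condition converges to a packing or, in the isochoric case, to a state with $U=0$.*

The proof is in App. A. For even $n\le N/2$, the *class* of admissible sequences with $n$ defects has $\Omega_n=\frac{2N}{N-n}\binom{N-n}{n}$ members. Odd classes are empty. Thus $\ln\Omega_n=Ns(n/N)+O(\ln N)$, with the hard-disk entropy of Ref. [9],

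$$s(\rho)=(1-\rho)\ln(1-\rho)-\rho\ln\rho-(1-2\rho)\ln(1-2\rho).$$

This concave function peaks at $\rho_\tau=(5-\sqrt5)/10\approx0.276$. Its maximum is $\ln\tau$, where $\tau$ is the golden ratio.

In the isochoric ensemble, $q_N=1$ for $\ell<a_s$, where no state has zero energy. For $\ell\ge(a_s+\sigma)/2$ there are no packings, so $q_N=0$. Unjamming occurs between these lengths. We will not need to locate it.

### C. Two things that a quench cannot do

Introduce the staggered heights $z_i=(-1)^iy_i$ and staggered tilts $\omega_i=z_i+z_{i+1}$. A zigzag has $\omega_i$ of constant sign. A sign change of $\omega$ is a *monotone triple*, that is, three consecutive disks whose heights increase or decrease.

First, a quench cannot create such sign changes.

**Lemma 1.** *(a) The number of defects in the final packing is at most the number of monotone triples in the initial configuration. (b) If $\omega_1,\dots,\omega_m$ are initially positive, and $\omega_0$ and $\omega_{m+1}$ stay positive, then $\omega_1,\dots,\omega_m$ stay nonnegative.*

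This applies the classical sign-variation principle for cooperative tridiagonal systems [12].

Second, a quench cannot undo a strongly tilted bond. Let $Z=(8h/9,h)$. Call bond $i\ne N$ *locked* if initially $a_i\le1$ and $z_i,z_{i+1}$ lie both in $Z$ or both in $-Z$.

**Lemma 2.** *The two disks of a locked bond satisfy $|y|>2h/3$ at all times, and so never change sides.*

Both lemmas are proved in App. B. They hold whatever the rest of the system does, however small the forces become and however long relaxation takes.

### D. The fluid before the quench

We describe the initial fluid by the usual transfer operator [13]. Let $T(z,z')=e^{-\beta\alpha(z+z')}$ on $(-h,h)$. Let $\Lambda$ be its top eigenvalue and $\psi$ its positive, even, normalised eigenfunction.

Under the law $\nu$, the $z_i$ form a stationary Markov chain with two-point density $\psi(z)T(z,z')\psi(z')/\Lambda$. The gaps $a_i-\alpha(\delta_i)$ are independent exponentials of mean $1/\beta$. We choose $\beta$ so that $\langle\alpha\rangle+1/\beta=\ell$. This is possible for every $\ell>a_*$, because the left side varies continuously from $\infty$ to $a_*$.

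Let $\rho_0$ be the $\nu$-probability of a monotone triple. Let $E_m$ be the event that bonds $0$ and $m+1$ are locked in $Z$ and $\omega_1,\dots,\omega_m>0$.

**Lemma 3.** *Let $L/N\to\ell>a_*$.*

*(a) Fix $\varepsilon>0$ and an event that involves finitely many consecutive disks. Its frequency along the initial configuration is within $\varepsilon$ of its $\nu$-probability, except with probability $e^{-cN}$.*

*(b) With $\kappa=\beta w^2/a_*$,*

$$\rho_0\le\rho_+-\frac1{\beta\Delta},\qquad \rho_0\le R(\beta):=\frac4{\sqrt6}\left(\frac{\kappa}{1-e^{-2\kappa}}\right)^2e^{-\beta\Delta}.\tag{2}$$

*(c) There is $c_1>0$ such that $\nu(E_m)\ge c_1(2/\pi)^m$ for all even $m$.*

The proof is in App. C. The rate $2/\pi$ is that of alternating permutations [14], and so applies to independent heights. Part (c) says that hard cores can only make zigzags more likely.

## III. The case of unjamming

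### A. The gap does not close

**Theorem 1.** *Let $I\subset(a_*,\infty)$ be a compact interval. There is $c>0$ such that the following holds for all large even $N$ and all $\ell\in I$ with $q_N\ge e^{-cN}$. Some set $A$ of packings satisfies*

$$p(A)\ge1-e^{-cN},\qquad |A|\le e^{-cN}\,\Omega,\tag{3}$$

*and*

$$S_B-S_G\ge cN.$$

*This holds in both ensembles. In the isobaric ensemble $q_N=1$, and $c$ does not depend on $P$.*

The condition on $q_N$ covers every density at which jamming is not exponentially unlikely, and hence the whole transition region.

The mechanism is a comparison of two numbers. A flat measure at the peak of $s$ produces defect-free stretches of length $m$ with probability of order $\tau^{-m}$. A quench produces them with probability at least of order $(2/\pi)^m$, and

$$2/\pi=0.6366\ldots>1/\tau=0.6180\ldots$$

*Proof.* It suffices to treat sequences with $L/N\to\ell$ and arbitrary pressures. A failure of uniformity on $I$ would give a convergent sequence of counterexamples.

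*Tiles.* Call a defect together with the next bond a *long tile*, and call every remaining bond a *short tile*. A sequence of class $n$ has $N-n$ tiles, of which $n$ are long. Choose an even $m$ with $c_1(2/\pi)^m>4(0.631)^m$. Let $A$ consist of the packings such that

1. $n/N\le\rho_0+1/(2\beta\Delta)$, and
2. at least $2(0.631)^mN$ bonds begin a run of $m$ short tiles.

*The quench lands in $A$.* Condition 1 follows from Lemmas 1(a) and 3(a).

Wherever a translate of $E_m$ occurs initially, Lemmas 2 and 1(b) give $\omega_0,\dots,\omega_{m+1}\ge0$ in the final packing. The end bonds of this stretch are locked, so they are not defects. The two bonds next to a defect have nonzero $\omega$ of opposite signs, so there is no defect inside it either. Bond $1$ therefore begins a run of $m$ short tiles, and Lemma 3(a,c) gives condition 2.

The probability of jamming outside $A$ is thus exponentially small. Dividing by $q_N$ gives the first part of Eq. (3).

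*The set $A$ is small.* Consider the uniform measure on class $n$. Cut the ring between two tiles, and compare with $N-n$ independent tiles, each long with probability $n/(N-n)$. Cutting, and conditioning on exactly $n$ long tiles, change probabilities by at most polynomial factors in $N$.

If $n/N\ge0.27$, a tile is short with probability at most $0.46/0.73<0.631$. The expected number of runs is then below $(0.631)^mN$. Changing one tile changes the number of runs by at most $m$. By the bounded-differences inequality [15], $A$ contains at most a fraction $e^{-cN}$ of the class, uniformly in $n$.

If $n/N<0.27$ and the class meets $A$, consider

$$n'=n+2\lfloor\varepsilon N\rfloor,\qquad 2\varepsilon=\min\{0.003,\ 1/(4\beta\Delta)\}.$$

Condition 1 and Eq. (2) give $n'/N<\rho_+$. By Proposition 1, every sequence of class $n'$ is therefore a packing. Since $n'/N\le0.273<\rho_\tau$, we have $\Omega\ge\Omega_{n'}\ge e^{cN}\Omega_n$.

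Summing over $n$ gives the second part of Eq. (3). Finally,

$$S_G\le\ln2+\ln|A|+(1-p(A))\ln\Omega,$$

and $\Omega\le2^N$. The gap follows after decreasing $c$. ∎

The isobaric result does not rest on counting unreachable minima. The proof uses only classes with $n/N<\rho_+$. In such a class, at least a fraction $n/N$ of the sequences have a defect on bond $N$. Each of these is reached from an open set of initial conditions in which all its non-defect bonds are locked.

### B. How wide the gap can be

The constant of Theorem 1 is not explicit and may be small. For thin shells, the gap is explicit and large. In this subsection and the next we work in the isochoric ensemble, and measure the shell thickness by $\theta=a_s-a_*$. One has $\theta\ge\sigma-1$, and $\theta\to0$ as $\sigma\to1$ and $\zeta\to0$.

Suppose that $\ln q_N=o(N)$. Proposition 1 and Lemmas 1(a) and 3(a) then force $\rho_-\le\rho_0$, that is, $\ell\le a_s+\rho_0(\sigma-a_s)$. Equation (2) gives $\ell-1/\beta\ge a_*+\rho_0\Delta$. Subtracting,

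$$1/\beta\le\theta+\rho_0(\sigma-1-\theta)\le\theta.\tag{4}$$

**Theorem 2.** *Let $\bar\rho=R(1/\theta)$, and assume $\bar\rho<\theta/\Delta\le\rho_\tau$. If $L/N\to\ell\ge a_s$ and $\ln q_N=o(N)$, then*

$$\limsup\frac{S_G}{N}\le s(\bar\rho),\qquad \liminf\frac{S_B}{N}\ge s(\theta/\Delta).$$

*Proof.* The function $R$ decreases for $\beta\ge2/\Delta$, and $1/\theta>2/\Delta$. Equations (2) and (4) therefore give $\rho_0\le\bar\rho$. By Lemmas 1(a) and 3(a), the quench has $n/N\le\bar\rho+\varepsilon$ except with exponentially small probability. This bounds $S_G$.

Moreover $\rho_-\le\bar\rho<\theta/\Delta\le\rho_+$. The classes with $n/N$ just below $\theta/\Delta$ thus consist of packings, which bounds $S_B$. ∎

Since $\bar\rho$ is exponentially small in $1/\theta$, the ratio $S_G/S_B$ at unjamming tends to zero with $\theta$.

For example, take $w=0.8$, $\sigma=1.02$ and $\zeta=10^{-3}$. Then $\theta\approx0.0353$, $\bar\rho<0.02$ and $\theta/\Delta>0.088$. At unjamming and for large $N$,

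$$S_B/N\ge0.289,\qquad S_G/N\le0.098.$$

### C. Fixing the jamming volume does not help

One might blame the gap on the high-pressure packings counted in $S_B$. Indeed, Ref. [4] proposes equiprobability at fixed volume and stress as a more robust hypothesis.

All packings of class $n$ reach zero pressure at the same length, $Na_s+n(\sigma-a_s)$. Flatness within a class is therefore Edwards' hypothesis for marginally jammed packings of equal volume. It would give $S_G=\sum_np(n)\ln\Omega_n+O(\ln N)$, where $p(n)$ is the probability of class $n$. For thin shells, this fails too.

**Theorem 3.** *There is $\theta_0(w)>0$ with the following property. If $\theta\le\theta_0$, $L/N\to\ell>a_*$ and $\ln q_N=o(N)$, then for some $c>0$ and all large $N$,*

$$S_G\le\sum_np(n)\ln\Omega_n-cN.$$

The proof, in App. D, shows that the quench places defects two bonds apart more often than a flat measure does.

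### D. What sampling misses

Suppose that $M$ packings are drawn by independent quenches, and that their basin volumes are measured exactly. The fit-free estimator $\hat\Omega=M^{-1}\sum_k1/p_{j_k}$ is unbiased.

If $M\le e^{cN/2}$, Eq. (3) puts all samples in $A$ except with probability $e^{-cN/2}$. The contribution of $A$ to the mean of $\hat\Omega$ is at most $|A|$. Markov's inequality then gives

$$\Pr\left[\hat\Omega\le e^{-cN/2}\,\Omega\right]\ge1-2e^{-cN/2}.$$

Even at unjamming, this estimator needs exponentially many basins. This is an instance of the general link between importance sampling and relative entropy [16].

## IV. The road ahead: from channels to the bulk

How can a persistent gap coexist with a vanishing $\lambda$? The following argument is heuristic and is not used above.

Let $\Sigma(P)$ be the log-number of packings per particle at pressure $P$. Within the ansatz behind Eq. (1), $\lambda=d\Sigma/d\ln P$ at the most probable pressure. For harmonic contacts, $P$ is proportional to the distance between the density and the packing's own jamming density. If $\Sigma$ is a smooth function of the latter, then $\lambda=O(P)$ whether or not basins are equal.

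Meanwhile, fluctuations of order $N^{-1/2}$ in the jamming density give $\chi\sim P^{-2}$. A divergence of $\chi$ was indeed reported in Ref. [4]. The product $\lambda^2\chi$ can therefore stay finite. This product, extrapolated in $N$, is a sharper test of equiprobability in the bulk than $\lambda$ alone.

A proof in the bulk needs new ideas, because Lemmas 1 and 2 use the single-file order. Nearer targets are polydisperse disks, spheres in narrow tubes, and Theorem 3 for shells of arbitrary thickness.

## V. Conclusions

For soft disks in a channel, the Boltzmann and Gibbs-Shannon entropies differ by an amount proportional to $N$ throughout the jammed phase and at unjamming. The same holds at constant pressure. For thin shells, the quench retains only a small part of the Boltzmann entropy, and packings of equal jamming volume are not equally likely. Equiprobability is therefore not a general property of the unjamming of frictionless disks.

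## Appendix A: Classification of the packings

We prove Proposition 1. Let $F_i=f(r_i)a_i/r_i\ge0$ be the longitudinal force on bond $i$. At a critical point, all $F_i$ equal a common value $F$, which is $P$ in the isobaric case. If $F=0$, then $U=0$. Assume from now on that $F>0$.

*One bond.* The condition $2a_*\ge\sigma$ gives

$$(\sigma-1)\frac{w^2}{a_*^2}\le\frac{(\sigma-1)(4-\sigma^2)}{\sigma^2}<\frac12 .$$

Hence $\partial_a^2u=u''a^2/r^2-f\delta^2/r^3>0$ inside the shell, and $F$ and $\delta$ determine a unique spacing $a$.

Write $g(\delta)=\delta/a=\tan\vartheta$. Differentiating $f(r)\cos\vartheta=F$ and $\delta=r\sin\vartheta$ gives

$$\frac{d\delta}{d\vartheta}=a\left[1-\frac{f}{u''r}\tan^2\vartheta\right]\ge\frac a2 .$$

Since $\cos\vartheta\ge a_*$, the odd function $g$ satisfies

$$\frac{|\delta|}{\sigma}\le|g(\delta)|\le\frac{|\delta|}{a_*},\qquad 0<g'\le\frac{2}{a_*^3}.$$

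Transverse force balance reads

$$W'(y_i)=FB_i,\qquad B_i=g(y_i-y_{i-1})+g(y_i-y_{i+1}).\tag{A1}$$

*Which labels occur.* If $|y_i|\le b$, then $W'=W''=0$ at disk $i$, and its two contacts are collinear. Moving it perpendicular to them has second variation $-f(r_{i-1})/r_{i-1}-f(r_i)/r_i<0$. The critical point is then a strict saddle.

Otherwise every disk touches a wall. Both walls are used, since the wall forces sum to zero. A top disk with a bottom neighbor has

$$B_i\ge\frac{2b}{\sigma}-\frac{\zeta}{a_*}\ge\frac{17\zeta}{a_*^3},\tag{A2}$$

whereas a top disk with two top neighbors has $B_i\le2\zeta/a_*$.

Consider a run of three or more top disks. Because $W'$ increases, its interior disks lie below both of its ends. The lowest interior disk then has $B_i\le0$, contradicting Eq. (A1). The bottom wall is symmetric, so the labels are admissible.

*Existence and uniqueness.* Fix $F$ and an admissible sequence. Equation (A1) is a fixed-point equation, $|y_i|=(W')^{-1}(F|B_i|)$, on $[b,h]^N$. The derivative of $(W')^{-1}$ at $X$ is at most $\zeta/X$. By Eq. (A2) and the bound on $g'$, the map has Lipschitz constant at most $8/17$ in the maximum norm. It has a unique fixed point, which is interior.

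*Stability.* Consider the Hessian of $U+F\sum_ia_i$ in the variables $(a,y)$. Its $a$-block is positive, and its Schur complement is

$$\sum_iW''(y_i)\,dy_i^2-F\sum_ig'(\delta_i)(dy_i-dy_{i+1})^2\ \ge\ \frac{(17-8)F}{a_*^3}\,|dy|^2 .$$

The solution is therefore a strict minimum in both ensembles. Its length $L(F)$ is continuous and strictly decreasing, since $-dL/dF$ is a positive quadratic form of the inverse Hessian.

As $F\to0$, we have $|y_i|\to b$ and $r_i\to\sigma$, so $L\to Na_s+n(\sigma-a_s)$. As $F\to\infty$, we have $|y_i|\to h$ and $r_i\to1$, so $L\to Na_*+n\Delta$. This gives the condition $\rho_-<n/N<\rho_+$.

*Convergence.* The center of mass is conserved and the energy (or enthalpy) decreases, so each trajectory stays in a compact set. Such gradient trajectories of a $C^1$ semialgebraic function have finite length, and hence converge [17].

Near a strict saddle with $F>0$, the energy is $C^2$. By the center-stable manifold theorem [18], points whose trajectories stay near that saddle lie on a submanifold of positive codimension. Countably many such neighborhoods cover all the saddles, and the flow is locally bi-Lipschitz. The initial conditions attracted to saddles thus form a null set. ∎

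## Appendix B: Invariants of steepest descent

With $k_i=F_i/a_i\ge0$, the equations of motion give

$$\dot z_i=k_{i-1}\omega_{i-1}+k_i\omega_i-W'(z_i),\qquad \dot a_i=2F_i-F_{i-1}-F_{i+1}.\tag{B1}$$

In the isobaric case, only $\dot a_N$ acquires an extra term.

*Proof of Lemma 1.* Since $W'$ is odd and $C^1$, the sum $W'(z_i)+W'(z_{i+1})$ is a continuous multiple of $\omega_i$. Along any trajectory, therefore,

$$\dot\omega_i=k_{i-1}\omega_{i-1}+d_i\omega_i+k_{i+1}\omega_{i+1},$$

with continuous coefficients.

The propagator of this linear system is a limit of products of elementary steps. Each step multiplies one entry by a positive number, or adds to one entry a nonnegative multiple of a neighbor. These steps preserve nonnegativity, which gives (b).

Now count the sign changes around the ring, ignoring zeros. An elementary step cannot increase this count, because the modified entry keeps its sign, vanishes, or takes the sign of its neighbor. Passing to a limit cannot increase it either, and this includes the limit $t\to\infty$. In a packing, each defect separates two bonds with opposite signs of $\omega$. This gives (a). ∎

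*Proof of Lemma 2.* Take the bond to be bond $1$, with $z_1,z_2\in Z$. When $a_1\ge\sigma$, we have $F_1=0$ and $\dot a_1\le0$. Hence $a_*<a_1\le\sigma$ at all times.

Define the Lipschitz function

$$D=h-\min(z_1,\,z_2,\,8h/9),$$

which starts at $h/9$. Suppose that $h/9<D\le h/3$ and that the minimum is attained by $z_1$; the case of $z_2$ is symmetric. Since $\zeta<h/9$, disk $1$ feels no wall. Also $\omega_0>-D$ and $\omega_1\ge2(h-D)$.

Equation (B1) gives $F_0\le2F_1-\dot a_1$, because $F_2\ge0$. Thus, almost everywhere,

$$\dot D\le\frac{F_0D}{a_*}-\frac{2F_1(h-D)}{\sigma}\le-\frac{D\,\dot a_1}{a_*}+2F_1\left[\frac D{a_*}-\frac{h-D}\sigma\right].$$

The bracket is nonpositive, since $\sigma\le2a_*$ and $D\le h/3$. So $De^{a_1/a_*}$ cannot increase in this range.

Starting from the last time at which $D=h/9$, we obtain

$$D\le\frac h9\,e^{(\sigma-a_*)/a_*}\le\frac{e\,h}9<\frac h3.$$

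Hence $D$ never reaches $h/3$. ∎

## Appendix C: Statistics of the initial fluid

*Proof of Lemma 3(a).* Use as coordinates the heights and the first $N-1$ gaps. The uniform law has density $1/\mathcal V$, where

$$\mathcal V=\int\frac{G_+^{N-1}}{(N-1)!}\,dy,\qquad G=L-\sum_{i=1}^N\alpha(\delta_i).$$

Under $\nu$, the law of large numbers gives $G=N/\beta+o(N)$ with probability tending to one. Restricting the integral to these heights and using Stirling's formula,

$$\mathcal V\ge(\Lambda/\beta)^Ne^{\beta L-o(N)}.$$

The density of $\nu$ is $\psi(z_1)\psi(z_N)(\beta/\Lambda)^{N-1}e^{-\beta\sum_{i<N}a_i}$. On the support of the uniform law, it is at least $c(\beta/\Lambda)^Ne^{-\beta L}$. The uniform law is therefore bounded by $e^{o(N)}\nu$.

The transition density of $\nu$ is bounded below. For such chains, averages of bounded functions of finitely many consecutive steps concentrate exponentially [19]. The claim follows.

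*Proof of (b).* Concavity gives $\alpha(\delta)\ge1-\Delta|\delta|/w$. A monotone run of $k$ bonds has total tilt at most $w$. It therefore satisfies

$$\sum\alpha\ge k-\Delta=ka_*+(k-1)\Delta,\tag{C1}$$

and it contains $k-1$ monotone triples. Summing over runs and averaging gives $\langle\alpha\rangle\ge a_*+\rho_0\Delta$, which is the first bound.

For the second, apply Eq. (C1) with $k=2$ and integrate over the middle disk:

$$\rho_0\le\frac{e^{-\beta(1+a_*)}}{\Lambda^2}\iint\psi(y)\psi(y')\,|y-y'|\,dy\,dy'\le\frac{e^{-\beta(1+a_*)}}{\Lambda^2}\frac{w^2}{\sqrt6}.$$

The tangent bound $\alpha(\omega)\le a_*+(w/a_*)(w-\omega)$ bounds $T$ from below by a rank-one kernel. Hence

$$\Lambda\ge e^{-\beta a_*}\,\frac{w(1-e^{-2\kappa})}{2\kappa},\tag{C2}$$

which gives $\rho_0\le R(\beta)$.

*Proof of (c).* Let $K(z,z')=T(z,z')\mathbf 1_{z+z'>0}$. This kernel is symmetric and nonnegative. Let $\mu$ be its top eigenvalue and $\varphi\ge0$ a normalised eigenfunction. The eigenvalue equation shows that $\varphi>0$ near $h$.

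Put $\eta(z)=\mathbf 1_Z(z)\int_ZT(z,z')\psi(z')\,dz'$. Given the heights, the two spacing conditions in $E_m$ hold with probability bounded below. For even $m$, the spectral theorem gives

$$\nu(E_m)\ge c\,\Lambda^{-m-2}\langle\eta,K^m\eta\rangle\ge c\,\Lambda^{-m-2}\mu^m\langle\eta,\varphi\rangle^2 .$$

It remains to show that $\mu/\Lambda\ge2/\pi$.

Let $\xi(z)=\int_{-h}^z\psi^2$. For consecutive disks, $\xi$ and $\xi'$ are each uniform on $(0,1)$, and $z+z'>0$ means $\xi+\xi'>1$. Their joint density $Q$ is invariant under $(\xi,\xi')\to(1-\xi,1-\xi')$. The trial function $\sqrt2\,\psi\sin(\pi\xi/2)$ then gives $\mu/\Lambda\ge\mathbb E\,\Gamma$, where

$$\Gamma(\xi,\xi')=\begin{cases}\sin\frac{\pi\xi}2\sin\frac{\pi\xi'}2,&\xi+\xi'>1,\\[2pt] \cos\frac{\pi\xi}2\cos\frac{\pi\xi'}2,&\xi+\xi'\le1.\end{cases}$$

We compare with independent variables by a standard argument for positive dependence [20]. For any joint density $Q$ and bounded $\Gamma$, symmetrising over two independent copies gives

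$$\mathbb E\,\Gamma-\mathbb E_{\rm ind}\Gamma=\int_{\xi_1<\xi_2,\ \xi_1'<\xi_2'}(\Gamma_{11}+\Gamma_{22}-\Gamma_{12}-\Gamma_{21})(Q_{11}Q_{22}-Q_{12}Q_{21}).\tag{C3}$$

Here $\Gamma_{kl}=\Gamma(\xi_k,\xi_l')$, and likewise for $Q$. The average $\mathbb E_{\rm ind}$ uses the product of the marginals.

The first factor is nonnegative because $\Gamma$ is continuous and $\partial_\xi\Gamma$ increases with $\xi'$, including across $\xi+\xi'=1$. The second is nonnegative because $\partial_z\partial_{z'}\ln T=\beta/\alpha^3>0$. Finally,

$$\mathbb E_{\rm ind}\Gamma=\frac4\pi\int_0^1\sin^2\frac{\pi\xi}2\,d\xi=\frac2\pi .\qquad∎$$

## Appendix D: Defects come in pairs too often

We prove Theorem 3. By Eq. (4), we may take $\beta$ as large as needed, depending only on $w$. Write $X\gtrsim Y$ for $X\ge\beta^{-C}Y$, with $C=C(w)$.

*Basic estimates.* Equation (C2) and $\Lambda\le we^{-\beta a_*}$ determine $\Lambda$ up to powers of $\beta$. The eigenvalue equation shows that $\psi$ is convex, that $\psi\le C\beta$, and that $|\psi'|\le C\beta\psi$. Since $\psi$ is even and normalised, it follows that $\psi\ge c$ within $4/\beta$ of the walls.

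Call $\sum(\alpha-a_*)$ the *cost* of a fixed finite set of consecutive bonds. Two bounds follow.

- An event on which the cost is at least $E$ has probability $\lesssim e^{-\beta E}$.
- Place the disks in prescribed layers of width $1/\beta$, within $4/\beta$ of the walls, forming $k$ defects. This event has probability $\gtrsim e^{-k\beta\Delta}$.

Define the densities of one defect and of a close pair by

$$\begin{aligned}\pi_1&=2\nu(z_{-2},z_{-1}\in-Z;\ z_0,z_1\in Z),\\ \pi_2&=2\nu(z_{-2},z_{-1}\in-Z;\ z_0,z_1\in Z;\ z_2,z_3\in-Z).\end{aligned}$$

Each pattern counted by $\pi_1$ contains exactly one monotone triple, almost surely. By Eq. (C1) and the bounds above, $\pi_1$ equals $e^{-\beta\Delta}$ up to powers of $\beta$.

*Almost all monotone triples are such defects.* Consider four bonds whose middle two form a monotone triple. Their cost is at least $\Delta$. Equality requires full tilt on the outer bonds, and tilts of size $0$ and $w$, in either order, on the inner ones.

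By compactness, there is $c>0$ such that a cost below $\Delta+c$ forces a pattern counted by $\pi_1$, with its defect on one of the two inner bonds. By stationarity, these two possibilities together have probability $\pi_1$. Thus

$$\rho_0\le\pi_1\left(1+O(e^{-c\beta})\right).\tag{D1}$$

*Close pairs are enhanced.* Let $J(z)=\nu(z_{-2},z_{-1}\in-Z\mid z_0=z)$. For a bounded function $\gamma$,

$$\frac{d}{dz}\,\mathbb E[\gamma(z_{-1})\mid z_0=z]=\mathrm{Cov}\big(\gamma(z_{-1}),\ \partial_z\ln T(z,z_{-1})\ \big|\ z_0=z\big).$$

The second argument of the covariance increases with $z_{-1}$. Conditional expectation therefore maps nonincreasing functions to nonincreasing functions. Applying this twice shows that $J$ is nonincreasing.

To bound its slope, write the covariance as an integral over ordered pairs of values of $z_{-1}$. The integrand has a fixed sign. Keep only the pairs with one value within $1/\beta$ of $-h$ and the other within $1/\beta$ of $h$. This gives $-J'(z)\gtrsim e^{-\beta\Delta}$ for $z>h-4/\beta$.

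Let $\Pi=2\nu(z_0,z_1\in Z)$, so that $\Pi\le1$ and $\Pi\gtrsim1$. Conditioning on $z_0,z_1\in Z$ and using reversibility,

$$\pi_1=\Pi\,\mathbb E\,J(z_0),\qquad \pi_2=\Pi\,\mathbb E[J(z_0)J(z_1)].$$

Hence $\pi_2-\pi_1^2\ge\Pi\,\mathrm{Cov}(J(z_0),J(z_1))$.

Apply Eq. (C3) in the variables $z$, with $\Gamma=J(z_0)J(z_1)$. The integrand is nonnegative. Restrict the two smaller arguments to $(h-4/\beta,h-3/\beta)$ and the two larger ones to $(h-1/\beta,h)$. There the first factor is $\gtrsim e^{-2\beta\Delta}$. Also $Q\gtrsim1$, and $Q_{11}Q_{22}\ge e^{4/\beta}Q_{12}Q_{21}$ because $\partial_z\partial_{z'}\ln T\ge\beta$. We conclude that

$$\pi_2\ge\pi_1^2\left(1+\beta^{-C}\right).\tag{D2}$$

*From the fluid to the packings.* Let $\pi_2'$ be defined like $\pi_2$, with the added requirement that the three non-defect bonds have spacing at most $1$, and so are locked. The gaps are exponential, so $\pi_2'=\pi_2(1-O(e^{-c\beta}))$. Equations (D1) and (D2) give, for large $\beta$,

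$$\pi_2'>\frac{\rho_0^2}{1-\rho_0}.$$

Fix a small $\varepsilon>0$. By Lemmas 1, 2 and 3(a), except with exponentially small probability, the final packing has

- $n\le(\rho_0+\varepsilon)N$, and
- at least $(\pi_2'-\varepsilon)N$ pairs of successive long tiles.

In a uniformly drawn sequence of class $n$, the number of such pairs concentrates exponentially around $n^2/(N-n)$, by the tile argument of Theorem 1. For $\varepsilon$ small enough, the quench is thus confined, up to exponentially small probability, to a fraction $e^{-cN}$ of each class. Since $n$ itself carries entropy at most $\ln(N+1)$, Theorem 3 follows. ∎

## References

[1] S. F. Edwards and R. B. S. Oakeshott, Physica A **157**, 1080 (1989).

[2] N. Xu, D. Frenkel and A. J. Liu, Phys. Rev. Lett. **106**, 245502 (2011).

[3] M. Casiulis and S. Martiniani, Papers in Physics **15**, 150001 (2023); arXiv:2207.08241.

[4] S. Martiniani, K. J. Schrenk, K. Ramola, B. Chakraborty and D. Frenkel, Nat. Phys. **13**, 848 (2017).

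[5] G.-J. Gao, J. Bławzdziewicz and C. S. O'Hern, Phys. Rev. E **74**, 061304 (2006).

[6] V. F. Hagh, Z. Liu and S. R. Nagel, arXiv:2607.08094 (2026).

[7] P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani and F. Zamponi, Annu. Rev. Condens. Matter Phys. **8**, 265 (2017).

[8] G. De Smedt, C. Godrèche and J. M. Luck, Eur. Phys. J. B **27**, 363 (2002).

[9] R. K. Bowles and S. S. Ashwin, Phys. Rev. E **83**, 031302 (2011).

[10] S. S. Ashwin, M. Zaeifi Yamchi and R. K. Bowles, Phys. Rev. Lett. **110**, 145701 (2013).

[11] R. M. Irastorza, C. M. Carlevaro and L. A. Pugnaloni, J. Stat. Mech. P12012 (2013).

[12] B. Schwarz, Pacific J. Math. **32**, 203 (1970); J. Smillie, SIAM J. Math. Anal. **15**, 530 (1984); H. L. Smith, Pacific J. Math. **144**, 345 (1990).

[13] D. A. Kofke and A. J. Post, J. Chem. Phys. **98**, 4853 (1993).

[14] N. D. Elkies, Amer. Math. Monthly **110**, 561 (2003).

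[15] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[16] S. Chatterjee and P. Diaconis, Ann. Appl. Probab. **28**, 1099 (2018).

[17] K. Kurdyka, Ann. Inst. Fourier **48**, 769 (1998).

[18] M. Shub, *Global Stability of Dynamical Systems* (Springer, 1987), Theorem III.7. For its use in gradient descent, see J. D. Lee, M. Simchowitz, M. I. Jordan and B. Recht, Proc. COLT (2016).

[19] P. W. Glynn and D. Ormoneit, Stat. Probab. Lett. **56**, 143 (2002).

[20] A. H. Tchen, Ann. Probab. **8**, 814 (1980).
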